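\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Moment Map for an Arbitrary Gelfand Pair of Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact subgroup of a Lie group $G$ with $G/K$ connected.
We prove that $K\subset G$ is a Gelfand pair if and only if every coadjoint
orbit of $G$ meets $\fk^\perp$ in at most one $K$-orbit. Equivalently, the
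moment map $T^*(G/K)\to\fg^*$ is one-to-one on $G$-orbits. This extends the
criterion of Benson, Jenkins, Lipsman and Ratcliff for Heisenberg groups, and
that of Nishihara for nilpotent groups, to all Lie groups. We also prove a
conjecture of Benson and Ratcliff: for every nilpotent Gelfand pair $(K,N)$,
the Orbit Method embeds the space of bounded spherical functions
homeomorphically in $\fn^*/K$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gelfand pairs}
Let $G$ be a real Lie group, let $K$ be a compact subgroup, and let
$L^1(G//K)$ be the convolution algebra of integrable functions on $G$ that are
invariant under $K$ on both sides. If this algebra is commutative, then
$K\subset G$ is called a \emph{Gelfand pair}. An equivalent requirement is
that the $K$-fixed vectors in each irreducible unitary representation of $G$
form a space of dimension at most one \cite{Wolf}. When $G=K\ltimes N$, with $N$
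a connected and simply connected nilpotent group, one speaks of a
\emph{nilpotent Gelfand pair} $(K,N)$.

Write $\fk\subset\fg$ for the Lie algebras, $\fk^\perp\subset\fg^*$ for the
annihilator of $\fk$, and $\co^G_\xi:=\Ad^*(G)\xi$. In the Orbit Method the
space of $K$-fixed vectors corresponds to the set of $K$-orbits in
$\co_\xi^G\cap\fk^\perp$. This leads to two conditions on $K\subset G$:
\begin{gather}
\co_\xi^G\cap\fk^\perp=\Ad^*(K)\xi\quad\text{for all }\xi\in\fk^\perp,
\tag{OC}\\
(\co_\xi^G\cap\fk^\perp)/K\ \text{ is finite for all }\xi\in\fk^\perp.
\tag{FOC}
\end{gather}

C.~Benson, J.~Jenkins, R.~Lipsman and G.~Ratcliff \cite{BJLR1} considered
$G=K\ltimes H_V$, where $H_V$ is the Heisenberg group of a Hermitian space $V$
on which a compact connected group $K$ acts unitarily. They showed that
$(K,H_V)$ is a Gelfand pair exactly when (FOC) holds, and conjectured the same
for (OC). Their conjecture was proved in \cite{BJLR2}; see also \cite{DP}. The
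criterion was then extended to all pairs $(K,N)$, one implication by Benson,
Jenkins and Ratcliff \cite{BJR2} and the other by N.~Nishihara \cite{Nish}.
Our main result removes all structural hypotheses on $G$.

\begin{thm}\label{thm1}
Let $K$ be a compact subgroup of a Lie group $G$, with $G/K$ connected. The
following are equivalent.
\begin{itemize}
\item[(a)] $K\subset G$ is a Gelfand pair.
\item[(b)] $KxKyK=KyKxK$, as subsets of $G$, for all $x,y\in G$.
\item[(c)] Condition \textup{(OC)} holds.
\item[(d)] Condition \textup{(FOC)} holds.
\item[(e)] The points $\xi\in\fk^\perp$ for which
$(\co_\xi^G\cap\fk^\perp)/K$ is at most countable are Zariski dense in
$\fk^\perp$.
\end{itemize}
The implications \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}
hold whether or not $G/K$ is connected.
\end{thm}

The closest earlier results for general $G$ concern generic orbits.
V.~Guillemin and S.~Sternberg \cite{GS2} characterized compact Gelfand pairs by
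the generic validity of (FOC). For arbitrary $G$, E.~Vinberg \cite{Vin} studied
the corresponding condition that generic $G$-orbits in $T^*(G/K)$ be
coisotropic, and L.~Rybnikov \cite{Ryb} proved that it implies the Gelfand
property. The implication (e)$\Rightarrow$(a) is a short deduction from
Rybnikov's theorem and should be credited to that work.

The new part of Theorem~\ref{thm1} is the passage from (a), or just (b), to
(c). It gives exactly one $K$-orbit, and it applies to every coadjoint orbit
that meets $\fk^\perp$, including singular and nonclosed ones. Apart from the
nilpotent case, (OC) is classical for Riemannian symmetric pairs, and for
compact connected $G$ it can be extracted from the theory of multiplicity-free
spaces and the connectedness of the fibers of the moment map \cite{Knop}. Pairs
that belong to none of these classes include
\[
U(n)\subset SO_0(2n,1),\qquad Sp(n)\subset SU(2n)\ltimes H_{\C^{2n}},\qquad
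G_2\subset SO(7)\ltimes\R^7
\]
for $n\ge2$; see \cite{Wolf,Yak}. Our proof of (a)$\Rightarrow$(c) uses no
structure theory and no representation theory.

Condition (b) was used for pairs $(K,N)$ in \cite{BJR1}. Its equivalence with
(a) is asserted for locally compact groups in \cite{Wolf}, but N.~Monod
\cite{Mon} points out that in that generality it is the weaker condition.
Theorem~\ref{thm1} shows that the equivalence is correct for connected Lie
groups.

\subsection{The moment map}
The action of $G$ on $T^*(G/K)=G\times_K\fk^\perp$ has moment map
$\mu([g,\xi])=\Ad^*(g)\xi$. The $G$-orbits in $\mu^{-1}(\co^G_\xi)$ correspond
bijectively to the $K$-orbits in $\co_\xi^G\cap\fk^\perp$. Hence
Theorem~\ref{thm1} gives the following.

\begin{thm}\label{thm2}
Suppose that $G/K$ is connected. Then $K\subset G$ is a Gelfand pair if and
only if $\mu:T^*(G/K)\to\fg^*$ is one-to-one on $G$-orbits. If $\mu$ is
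finite-to-one on $G$-orbits, then it is one-to-one on $G$-orbits.
\end{thm}

One can also treat all $K$-types at once. Let $r:\fg^*\to\fk^*$ be
restriction, so that $r$ is the moment map for the action of $K$ on each
coadjoint orbit of $G$.

\begin{cor}\label{cor3}
Suppose that $G$ is connected. Every irreducible unitary representation of $G$
restricts to $K$ without multiplicities if and only if $r|_{\co}$ is
one-to-one on $K$-orbits for every coadjoint orbit $\co\subset\fg^*$.
\end{cor}

Indeed, the first condition says that the diagonal copy of $K$ in $G\times K$
gives a Gelfand pair. The annihilator of its Lie algebra is
$\{(\xi,-r(\xi))\mid\xi\in\fg^*\}$. For a coadjoint orbit $\co'\subset\fk^*$,
this annihilator meets $\co\times(-\co')$ in a copy of
$\co\cap r^{-1}(\co')$. So the second condition is (OC) for the same pair.

\subsection{Spectrum of $L^1(G//K)$}
Let $(K,N)$ be a nilpotent Gelfand pair, with $K$ possibly disconnected, and
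let $G=K\ltimes N$. The spectrum of $L^1(G//K)$ is the space $\Delta(K,N)$ of
bounded spherical functions on $N$, with the topology of uniform convergence on
compact sets. Each $\phi\in\Delta(K,N)$ comes from an irreducible unitary
representation of $G$, to which the Orbit Method attaches a coadjoint orbit.
That orbit meets $\fk^\perp=\fn^*$, and by (OC) the intersection is a single
$K$-orbit $\Psi(\phi)$. Benson and Ratcliff \cite{BR1} introduced the resulting
map
\[
\Psi:\Delta(K,N)\longrightarrow\fn^*/K,
\]
proved that it is injective, and proposed the following.

\medskip
\noindent\textbf{Benson--Ratcliff Conjecture}. \emph{For each nilpotent Gelfand
pair, $\Psi$ is a homeomorphism onto its image.}
\medskip

This has been verified for the orthogonal group acting on a free two-step
group \cite{BR1}, for Heisenberg groups \cite{BR2,BR3}, and for nondegenerate
pairs whose generic $K$-orbits in the center have codimension one \cite{FGJ}.
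It has also been verified, case by case from Vinberg's classification, when $K$
acts irreducibly on $\fn/[\fn,\fn]$ \cite{BR4}. We prove it in general, without
using any classification.

\begin{thm}\label{thm4}
For every nilpotent Gelfand pair $(K,N)$, the map $\Psi$ is a homeomorphism of
$\Delta(K,N)$ onto a closed subset of $\fn^*/K$.
\end{thm}

The difficulty is that the stabilizers and Fock spaces used to compute $\Psi$
can jump in a limit. We avoid following them by recovering both $\phi$ and
$\Psi(\phi)$ from one bounded function on $N$, all of whose powers are joint
eigenfunctions of the invariant differential operators. The class of such
functions turns out to be closed under limits.

Two ingredients are borrowed. Locating a fiber of a moment map by maximizing
the pointwise norm of a holomorphic section is a familiar device in geometric
quantization \cite{GS1}, and the points it produces here are the
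``well-adapted'' spherical points of Benson and Ratcliff. The relation between
such points and the leading terms of eigenvalues is also theirs; see
\cite{BR2,FGJ}.

\section{Proof of Theorem \ref{thm1}}

We do not assume that $G/K$ is connected until the last step.

Suppose that (a) holds. Let $U$ and $U'$ be relatively compact open
neighborhoods of $x$ and $y$. Choose nonnegative continuous $K$-bi-invariant
functions $f$ and $f'$ that are positive exactly on $KUK$ and $KU'K$. The
continuous functions $f*f'$ and $f'*f$ are positive exactly on $KUKU'K$ and
$KU'KUK$, so these sets agree. Thus $KxKyK\subset KU'KUK$ for all $U$ and $U'$.
Shrinking the neighborhoods and using the compactness of $K$, we get
$KxKyK\subset KyKxK$. By symmetry, (b) holds.

The key step is to differentiate (b) in one variable while the other stays
fixed.

\begin{lem}\label{lem5}
Assume \textup{(b)}. For each $g\in G$ and $Y\in\fg$ there is a $k\in K$ with
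\[
\Ad(g)Y-\Ad(k)Y\in\fk+\Ad(g)\fk.
\]
\end{lem}

\begin{proof}
The set $S:=KgKg^{-1}$ is the orbit of $e$ under the smooth action
$(k_1,k_2)\cdot x=k_1xgk_2^{-1}g^{-1}$ of the compact group $K\times K$ on $G$.
It is therefore an embedded submanifold, and $T_eS=\fk+\Ad(g)\fk$.

For $n\ge1$, condition (b) gives $g\exp(Y/n)\in K\exp(Y/n)KgK$. Write
\[
g\exp(Y/n)=k_n\exp(Y/n)\,k_n'\,g\,k_n''
\]
with $k_n,k_n',k_n''\in K$. Then
\[
s_n:=\exp\bigl(-\Ad(k_n)Y/n\bigr)\exp\bigl(\Ad(g)Y/n\bigr)
=k_nk_n'\,g\,k_n''\,g^{-1}\in S.
\]
Along a subsequence, $k_n$ converges to some $k\in K$. Then $s_n\to e$ and
$n\log s_n\to\Ad(g)Y-\Ad(k)Y$. As $S$ is embedded, this limit lies in $T_eS$.
\end{proof}

We now deduce (c) from (b). Fix an $\Ad(K)$-invariant inner product
$(\cdot,\cdot)$ on $\fg$ and transfer it to $\fg^*$. Let $\xi,\eta\in\fk^\perp$
lie in the same coadjoint orbit. We may assume that $|\eta|\le|\xi|$. Write
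$\eta=\Ad^*(g)\xi$, let $Y\in\fg$ be the vector with $\xi=(Y,\cdot)$, and take
$k$ from Lemma~\ref{lem5}. The functional $\eta$ vanishes on $\fk$. It also
vanishes on $\Ad(g)\fk$, because $\xi$ vanishes on $\fk$. Hence
\[
|\xi|^2=\xi(Y)=\eta(\Ad(g)Y)=\eta(\Ad(k)Y)=(\eta,\Ad^*(k)\xi).
\]
It follows that
\[
|\eta-\Ad^*(k)\xi|^2=|\eta|^2-|\xi|^2\le0.
\]
So $\eta=\Ad^*(k)\xi$, which proves (c).

The implications (c)$\Rightarrow$(d)$\Rightarrow$(e) are trivial. To return to
(a), let $G^0$ and $K^0$ be the identity components, and let $\fm$ be the
orthogonal complement of $\fk$ in $\fg$. Since $\fk^\perp\cong\fm^*$, the
differential $dp_\xi$ of a real polynomial $p$ on $\fk^\perp$ is an element of
$\fm$. The algebra $\R[\fk^\perp]^{K^0}$ is the algebra of $G^0$-invariant
functions on $T^*(G^0/K^0)$ that are polynomial on the fibers. Up to sign, its
Poisson bracket is
\[
\{p,q\}(\xi)=\xi([dp_\xi,dq_\xi]).
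\]
We use two published theorems; the introduction to \cite{Yak} summarizes both.
\begin{itemize}
\item If this bracket vanishes identically, then the $G^0$-invariant
differential operators on $G^0/K^0$ commute (Rybnikov \cite{Ryb}).
\item If these operators commute, then $K^0\subset G^0$ is a Gelfand pair
(S.~Helgason \cite{Hel}, E.~Thomas \cite{Tho}).
\end{itemize}
They are often stated for effective actions. This is no restriction, since
dividing by the compact kernel of the action changes none of the algebras
involved.

\begin{lem}\label{lem6}
If \textup{(e)} holds, then $K^0\subset G^0$ is a Gelfand pair.
\end{lem}

\begin{proof}
Let $p,q\in\R[\fk^\perp]^{K^0}$. The invariance of $p$ gives
$\xi([dp_\xi,A])=0$ for $\xi\in\fk^\perp$ and $A\in\fk$. Thus
$\xi\mapsto\xi\circ\ad(dp_\xi)$ is a vector field on $\fk^\perp$. Let $\xi(t)$
be its integral curve through a point $\xi_\circ$, defined on an interval about
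$0$. Put $Y(t):=dp_{\xi(t)}$, and let $g(t)$ be the curve in $G$ with $g(0)=e$
and left logarithmic derivative $Y(t)$. Both $\xi(t)$ and
$\xi_\circ\circ\Ad(g(t))$ solve the linear equation
$\dot\zeta=\zeta\circ\ad Y(t)$ with initial value $\xi_\circ$. They coincide,
so $\xi(t)$ stays in $\co^G_{\xi_\circ}\cap\fk^\perp$.

Suppose that $\xi_\circ$ is one of the points in (e). As $K/K^0$ is finite, the
continuous function $q(\xi(t))$ takes at most countably many values, and so is
constant. Its derivative at $0$ is $\{p,q\}(\xi_\circ)$. The polynomial
$\{p,q\}$ therefore vanishes on a Zariski dense set, hence identically. The two
theorems above finish the proof.
\end{proof}

Finally, suppose that $G/K$ is connected, so that $G=G^0K$ and $[G:G^0]$ is
finite. Restriction to $G^0$ is then an injection
$L^1(G//K)\to L^1(G^0//K^0)$. For $f,f'\in L^1(G//K)$, the integrand in
$\int_Gf(y)f'(y^{-1}x)\,dy$ is right $K$-invariant in $y$. Hence
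\[
(f*f')|_{G^0}=[G:G^0]\,(f|_{G^0})*(f'|_{G^0}).
\]
Lemma~\ref{lem6} now shows that (e) implies (a). This completes the proof of
Theorem~\ref{thm1}.\qed

\medskip
In particular, $K^0\subset G^0$ is a Gelfand pair whenever $K\subset G$ is. For
a compact Lie group $K$ acting unitarily on $V$, the pair $(K,H_V)$ is a
Gelfand pair exactly when $\C[V]$ is multiplicity-free \cite{BJR1}. We thus
recover a known fact \cite{BJLR2} that is needed below:
\begin{equation}\label{conn}
\text{if $\C[V]$ is multiplicity-free under $K$, then it is so under $K^0$.}
\end{equation}

\section{Proof of Theorem \ref{thm4}}

\subsection{Spherical functions and the map $\Psi$}
Let $(K,N)$ be a nilpotent Gelfand pair. By \cite{BJR1}, $N$ is at most
two-step. We identify $N$ with $\fn$, so that $xy=x+y+\frac12[x,y]$. We also
identify $\fn^*$ with $\fn$ by a $K$-invariant inner product $(\cdot,\cdot)$.
For $\xi\in\fn$ define a skew-symmetric operator $J_\xi$ by
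$(J_\xi x,y)=(\xi,[x,y])$, and put
\[
|J_\xi|:=(-J_\xi^2)^{1/2},\qquad W_\xi:=J_\xi\fn,\qquad
Z_\xi:=\ker J_\xi=W_\xi^\perp.
\]
Both $J_\xi$ and $|J_\xi|$ depend continuously on $\xi$. The coadjoint
$N$-orbit of $\xi$ is $\xi+W_\xi$, and $J_\xi$ is constant along this orbit
because $[\fn,\fn]\subset Z_\xi$. Each orbit contains exactly one point $\ell$
with $\ell\in Z_\ell$. Following \cite{BR1}, we call such points
\emph{aligned}.

The operator $J_\xi|J_\xi|^{-1}$ is an orthogonal complex structure on $W_\xi$.
The form
\[
\langle x,y\rangle_\xi:=(|J_\xi|x,y)-i(J_\xi x,y)
\]
depends only on the $W_\xi$-components of $x$ and $y$. On $W_\xi$ it is a
Hermitian inner product, linear in the first variable. Let $\cH_\xi$ be the
space of entire functions on $W_\xi$, regarded as functions on $\fn$ that are
constant in the directions of $Z_\xi$. Each $f\in\cH_\xi$ satisfies
\begin{equation}\label{holo}
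\nabla^2f=0,\qquad df_x(J_\xi y)=i\,df_x(|J_\xi|y)\quad(x,y\in\fn),
\end{equation}
where $\nabla^2$ is the Euclidean Laplacian of $\fn$. Finally, put
\[
E_\xi(x):=\exp\bigl(i(\xi,x)-\tfrac14\langle x,x\rangle_\xi\bigr).
\]
The group law gives
$E_\xi(xy)=E_\xi(x)E_\xi(y)e^{-\langle x,y\rangle_\xi/2}$.

Let $\ell$ be aligned and let $f\in\cH_\ell$. The last identity yields
\begin{align}
(fE_\ell)(xy)&=\bigl[E_\ell(y)e^{-\langle x,y\rangle_\ell/2}f(x+y)\bigr]
E_\ell(x) &&(y\in\fn),\label{right}\\
(fE_\ell)(wx)&=\bigl[E_\ell(w)e^{-\langle x,w\rangle_\ell/2}f(x+w)\bigr]
E_{\ell+J_\ell w}(x) &&(w\in W_\ell).\label{left}
\end{align}
By \eqref{left}, left translation by $w$ maps $\cH_\ell E_\ell$ bijectively
onto $\cH_\xi E_\xi$, where $\xi=\ell+J_\ell w$. The expression in brackets in
\eqref{right} is $(\pi_\ell(y)f)(x)$, where $\pi_\ell$ is the Fock model of the
representation of $N$ attached to $\ell$. It acts on those $f\in\cH_\ell$ for
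which $fE_\ell$ is square integrable on $W_\ell$. The stabilizer $K_\ell$ of
$\ell$ acts unitarily on $W_\ell$, and it acts on $\C[W_\ell]$ by
$(k\cdot f)(x)=f(k^{-1}x)$.

Let $\D_K(N)$ be the algebra of left-invariant differential operators on $N$
that commute with $K$. By an \emph{eigenfunction} we mean a nonzero smooth
joint eigenfunction of $\D_K(N)$. Left translates of an eigenfunction are
eigenfunctions with the same eigenvalues. We write
$F^\natural(x):=\int_KF(kx)\,dk$. The following facts are standard; see
\cite{Hel} for (S1), and \cite{BJR1,BR1} for (S2) and (S3).
\begin{itemize}
\item[(S1)] The spherical functions are the $K$-invariant eigenfunctions with
value $1$ at $0$. They are determined by their eigenvalues. In particular, if
$F$ is an eigenfunction with $F(0)=1$, then $F^\natural$ is the spherical
function with the same eigenvalues.
\item[(S2)] For aligned $\ell$, the $K_\ell$-module $\C[W_\ell]$ is
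multiplicity-free. We call its irreducible submodules \emph{constituents}. For
a constituent $P$ and a unit vector $u\in P$, the $K$-average $\phi_{\ell,P}$
of the diagonal matrix coefficient of $\pi_\ell$ at $u$ is a bounded spherical
function, independent of $u$. All elements of $\Delta(K,N)$ arise in this way,
and $\phi_{\ell,P}=\phi_{\ell',P'}$ if and only if $(\ell,P)$ and $(\ell',P')$
are $K$-conjugate.
\item[(S3)] For nonzero $u\in P$, the function $uE_\ell$ is an eigenfunction
with the eigenvalues of $\phi_{\ell,P}$. (In view of \eqref{right}, this is
Schur's lemma for $d\pi_\ell(\D_K(N))$.)
\end{itemize}
For fixed $\ell$, it follows that distinct constituents have distinct systems
of eigenvalues.

Fix a maximal torus of $K_\ell^0$ and a Borel subalgebra $\fb$ of
$(\fk_\ell)_\C$ containing its Lie algebra. If $h\in P$ is a highest weight
vector, there is a unique $\alpha\in\fk_\ell^*$ whose complex linear extension
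vanishes on the root spaces and satisfies $A\cdot h=i\alpha(A)h$ for all
$A\in\fb$. The coadjoint orbit of $P$ is $\co_P:=\Ad^*(K_\ell)\alpha$. The
moment map for $K_\ell$ on $W_\ell$ is
\[
\tau_\ell(w)(A):=-\tfrac12(\ell,[w,Aw])\qquad(w\in W_\ell,\ A\in\fk_\ell).
\]
All that we need about $\Psi$ is the following description from \cite{BR1},
which is recalled in \cite{FGJ}.
\begin{itemize}
\item[(S4)] The map $\Psi$ is injective, and
$\Psi(\phi_{\ell,P})=K(\ell+J_\ell w)$ for every $w\in W_\ell$ with
$\tau_\ell(w)\in\co_P$.
\end{itemize}
Here $\ell+J_\ell w=\Ad^*(-w)\ell$. The sign of $w$ is immaterial, since
$\tau_\ell$ is even.

\subsection{Peak functions}
Let $\xi\in\fn$. We call $F\in\cH_\xi E_\xi$ a \emph{peak function over $\xi$}
if
\begin{itemize}
\item $F(0)=1$ and $|F|\le1$ on $N$, and
\item $F^m$ is an eigenfunction for every integer $m\ge1$.
\end{itemize}
Write such a function as $F=gE_\xi$. Since $|F|$ has a maximum at $0$, we have
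$\operatorname{Re}dg_0=0$. As $g\in\cH_\xi$, this forces $dg_0=0$. Thus
\begin{equation}\label{diff}
dF_0=i(\xi,\cdot).
\end{equation}
Let $L:=\sum_jX_j^2\in\D_K(N)$, where the $X_j$ are the left-invariant vector
fields given by an orthonormal basis $\{e_j\}$ of $\fn$. The eigenvalue of $L$
on $F$ is
\begin{equation}\label{lap}
(LF)(0)=(\nabla^2F)(0)=(\nabla^2E_\xi)(0)=-|\xi|^2-\tfrac12\tr|J_\xi|.
\end{equation}

We will use repeatedly that, for $\ell$ aligned and $m\ge1$, the point $m\ell$
is aligned and $E_{m\ell}=E_\ell^m$. Moreover, $K_{m\ell}=K_\ell$, and
$W_{m\ell}=W_\ell$ as complex vector spaces. So $\ell$ and $m\ell$ have the
same constituents.

The first lemma attaches a peak function to each bounded spherical function.

\begin{lem}\label{lem7}
Let $\ell$ be aligned and let $h$ be a highest weight vector in a constituent
$P$. Let $w\in W_\ell$ be a point at which $|hE_\ell|$ is maximal, and put
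\[
F_h(x):=\frac{(hE_\ell)(wx)}{(hE_\ell)(w)},\qquad \xi_h:=\ell+J_\ell w.
\]
Then $F_h$ is a peak function over $\xi_h$. Moreover,
$F_h^\natural=\phi_{\ell,P}$ and $\Psi(\phi_{\ell,P})=K\xi_h$.
\end{lem}

\begin{proof}
The function $|hE_\ell|$ is constant in the directions of $Z_\ell$ and tends to
zero at infinity in $W_\ell$. So $w$ exists, $h(w)\ne0$, and
$|F_h|\le F_h(0)=1$. By \eqref{left}, $F_h\in\cH_{\xi_h}E_{\xi_h}$.

Each power $h^m$ is a highest weight vector, so it generates an irreducible
$K_\ell^0$-module. By \eqref{conn}, this module lies in a single constituent.
Applying (S3) to $m\ell$, we see that $h^mE_{m\ell}$ is an eigenfunction, and
hence so is $F_h^m$. Thus $F_h$ is a peak function, and
$F_h^\natural=\phi_{\ell,P}$ by (S1) and (S3).

The point $w$ is critical for $\log|h(x)|-\frac14\langle x,x\rangle_\ell$.
Therefore the complex linear forms $dh_w/h(w)$ and
$\frac12\langle\cdot,w\rangle_\ell$ on $W_\ell$ have the same real part, and so
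they are equal. For $A\in\fk_\ell$ this gives
\[
\frac{(A\cdot h)(w)}{h(w)}=-\frac{dh_w(Aw)}{h(w)}
=-\tfrac12\langle Aw,w\rangle_\ell=i\tau_\ell(w)(A),
\]
where we used that $|J_\ell|A$ is skew-symmetric. The equality of the outer
terms extends to $(\fk_\ell)_\C$ by linearity. Hence $\tau_\ell(w)$ agrees on
$\fb$ with the functional $\alpha$ determined by $h$. Both are real on
$\fk_\ell$, and $\fb+\overline{\fb}=(\fk_\ell)_\C$. So
$\tau_\ell(w)=\alpha\in\co_P$, and (S4) applies.
\end{proof}

The next lemma shows that any peak function computes $\Psi$, whether or not it
comes from a highest weight vector.

\begin{lem}\label{lem8}
If $F$ is a peak function over $\xi$, then $F^\natural\in\Delta(K,N)$ and
$\Psi(F^\natural)=K\xi$.
\end{lem}

\begin{proof}
Put $J:=J_\xi$ and write $\xi=\ell+Jw$, with $\ell$ aligned and $w\in W_\ell$.
By \eqref{left}, $F(x)=(fE_\ell)(wx)$ for some nonzero $f\in\cH_\ell$. Then
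$f^mE_{m\ell}$ is an eigenfunction for every $m\ge1$.

We first show that $f$ is a polynomial. By \eqref{right},
\[
X_j(fE_\ell)=(\partial_jf+a_jf)E_\ell,\qquad
a_j(x):=i(\ell,e_j)-\tfrac12\langle x,e_j\rangle_\ell.
\]
From \eqref{holo}, the skew-symmetry of $J$, and $J\ell=0$, we obtain
\[
\sum_ja_j\partial_jf=-df_x(|J|x),\qquad
\sum_j\partial_ja_j=-\tfrac12\tr|J|,\qquad
\sum_ja_j^2=-|\ell|^2.
\]
Since $\nabla^2f=0$, it follows that
\[
L(fE_\ell)=-\Bigl(2\,df_x(|J|x)+\bigl(|\ell|^2+\tfrac12\tr|J|\bigr)f\Bigr)E_\ell.
\]
Choose complex linear coordinates $z_j$ on $W_\ell$ that diagonalize $|J|$,
with eigenvalues $\lambda_j>0$. Then $f$ is an eigenvector of
$\sum_j\lambda_jz_j\,\partial/\partial z_j$. This operator is diagonal on
monomials, and only finitely many monomials have any given eigenvalue. So the
Taylor series of $f$ is finite.

Now decompose the polynomial $f^m$ along the constituents. Since
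$f^mE_{m\ell}$ is an eigenfunction, and distinct constituents have distinct
systems of eigenvalues, $f^m$ lies in a single constituent $Q_m$. Consider
\[
C:=\{u\in Q_1\mid u^m\in Q_m\text{ for all }m\ge1\}.
\]
This is a Zariski closed cone in $Q_1$, and it contains $f\ne0$. It is stable
under the complexification of $K_\ell^0$, which acts on $\C[W_\ell]$ by algebra
automorphisms and preserves each $Q_m$. By the Borel fixed point theorem,
applied to the projectivization of $C$, there is a highest weight vector
$h\in C$. Take $F_h$ and $\xi_h$ as in Lemma~\ref{lem7}. Both $f^m$ and $h^m$
lie in $Q_m$, so by (S3)
\begin{equation}\label{same}
\text{$F^m$ and $F_h^m$ have the same eigenvalues, for every $m\ge1$.}
\end{equation}
The case $m=1$ gives $F^\natural=F_h^\natural\in\Delta(K,N)$, and so
$\Psi(F^\natural)=K\xi_h$ by Lemma~\ref{lem7}.

It remains to prove that $K\xi_h=K\xi$. Let $p$ be a $K$-invariant polynomial
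on $\fn^*=\fn$, homogeneous of degree $d$. Define $D_p\in\D_K(N)$ by
$(D_p\psi)(x):=p(\partial_y)\psi(xy)|_{y=0}$. The eigenvalue of $D_p$ on $F^m$
is $(p(\partial)F^m)(0)$. Writing $F^m=e^{m\log F}$ near $0$ and using
\eqref{diff}, we find that
\[
(p(\partial)F^m)(0)=(im)^dp(\xi)+O(m^{d-1})\qquad(m\to\infty).
\]
The same formula holds for $F_h$ and $\xi_h$. By \eqref{same},
$p(\xi)=p(\xi_h)$. Invariant polynomials separate the orbits of the compact
group $K$, so $K\xi=K\xi_h$.
\end{proof}

\subsection{Passage to the limit}
In the next lemma the rank of $J_\xi$ may be smaller than that of the
$J_{\xi_n}$.

\begin{lem}\label{lem9}
Let $F_n$ be a peak function over $\xi_n$, and suppose that $\xi_n\to\xi$. Then
a subsequence of $(F_n)$ converges, uniformly on compact sets, to a peak
function over $\xi$.
\end{lem}

\begin{proof}
Write $F_n=g_nE_{\xi_n}$. The functions $g_n$ are harmonic on $\fn$ by
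\eqref{holo}. They are uniformly bounded on compact sets, because
$|g_n(x)|\le\exp\frac14\langle x,x\rangle_{\xi_n}$. Along a subsequence they
therefore converge in $C^\infty(\fn)$ to a harmonic function $g$. We also have
$E_{\xi_n}\to E_\xi$ in $C^\infty(\fn)$. Hence $F_n\to F:=gE_\xi$ in
$C^\infty(\fn)$, and $|F|\le F(0)=1$. For $D\in\D_K(N)$, the identity
$D(F_n^m)=(DF_n^m)(0)\,F_n^m$ passes to the limit. So each $F^m$ is an
eigenfunction.

We must still show that $g\in\cH_\xi$. The second equation in \eqref{holo}
passes to the limit, so $g$ is holomorphic on each translate of $W_\xi$. The
complex structure is orthogonal, so $g$ is harmonic on these translates. Being
harmonic on $\fn=W_\xi\oplus Z_\xi$, it is then harmonic on each translate of
$Z_\xi$ as well. But
\[
|g(x+z)|\le\exp\tfrac14\langle x,x\rangle_\xi\qquad(x\in\fn,\ z\in Z_\xi).
\]
By Liouville's theorem, $g$ is constant in the directions of $Z_\xi$. Thus
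$g\in\cH_\xi$.
\end{proof}

We can now prove Theorem~\ref{thm4}. Both $\Delta(K,N)$ and $\fn^*/K$ are
metrizable, so it suffices to work with sequences. Let $(\phi_n)$ be a sequence
in $\Delta(K,N)$. By (S2) and Lemma~\ref{lem7}, there are peak functions $F_n$
over points $\xi_n$ with $\phi_n=F_n^\natural$ and $\Psi(\phi_n)=K\xi_n$.
Averaging over $K$ preserves uniform convergence on compact sets, so
Lemmas~\ref{lem8} and~\ref{lem9} give the following.
\begin{itemize}
\item[$(*)$] If $(\xi_n)$ is bounded, then there is a $\phi'\in\Delta(K,N)$
such that, along a subsequence, $\phi_n\to\phi'$ and
$\Psi(\phi_n)\to\Psi(\phi')$.
\end{itemize}

Suppose that $\phi_n\to\phi$ in $\Delta(K,N)$, and let $c_n$ be the eigenvalue
of $L$ on $\phi_n$. Choose $\chi\in C_c^\infty(N)$ with $\int\phi\chi\ne0$.
Since $c_n\int\phi_n\chi=\int\phi_n\,L\chi$, the sequence $(c_n)$ converges. By
\eqref{lap} we have $|\xi_n|^2\le-c_n$, so $(\xi_n)$ is bounded. Applying $(*)$
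to an arbitrary subsequence, where necessarily $\phi'=\phi$, we conclude that
$\Psi(\phi_n)\to\Psi(\phi)$. Thus $\Psi$ is continuous.

Next suppose that the $\phi_n$ lie in a closed set $B\subset\Delta(K,N)$ and
that $\Psi(\phi_n)$ converges in $\fn^*/K$. Then $(\xi_n)$ is bounded, and
$(*)$ shows that the limit is $\Psi(\phi')$ for some $\phi'\in B$. Thus $\Psi$
is a closed map. It is injective by (S4), so it is a homeomorphism onto a
closed subset of $\fn^*/K$.\qed

\end{document}
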